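\documentclass[12pt, reqno]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Sz}{\operatorname{Sz}}

\begin{document}
\title[Short proofs of solubility and nilpotency criteria]{Short proofs of solubility and nilpotency criteria for finite groups with coprime automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finite groups, coprime automorphisms, commutators}
\subjclass[2020]{20D45}

\begin{abstract}
Let $\al$ be a coprime automorphism of a finite group $G$. Acciarri, Guralnick and Shumyatsky showed that solubility and nilpotency of $[G,\al]$ are detected by pairs of commutators $[x,\al]$ of coprime orders, with $x$ taken from invariant Sylow subgroups. We give simpler proofs of both criteria. The one for nilpotency is a count of a few lines and does not use the classification of finite simple groups. We also show, by a group of order $375$, that the accompanying criteria in terms of orders of products are false as stated, and we prove a corrected version.
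\end{abstract}

\maketitle

\section{Introduction}

In \cite{AGS} Acciarri, Guralnick and Shumyatsky proved the following theorem.

\begin{theorem}\label{main}
Let $\al$ be a coprime automorphism of a finite group $G$. Then $[G,\al]$ is soluble (respectively, nilpotent) if and only if $\langle x,y\rangle$ is soluble (respectively, nilpotent) for all $x,y\in J_G(\al)$ of coprime orders.
\end{theorem}

Here $\al$ is called coprime if $(|G|,|\al|)=1$. We write $I_G(\al)$ for the set of commutators $[g,\al]=g^{-1}g^\al$ with $g\in G$, so that $[G,\al]=\langle I_G(\al)\rangle$. If a group $A$ of order prime to $|G|$ acts on $G$ and $\al\in A$, then $J_{G,A}(\al)$ is the union of the sets $I_P(\al)$ over the $A$-invariant Sylow subgroups $P$ of $G$. Finally, $J_G(\al)=J_{G,\langle\al\rangle}(\al)$. Theorem \ref{main} strengthens a result of \cite{AGS0} on arbitrary pairs from $I_G(\al)$; for a probabilistic variation see \cite{DGMS}.

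We give simpler proofs of both halves of the theorem, in the stronger form in which they appear in \cite[Theorems 1.3 and 1.4(i)--(iii)]{AGS}.

\begin{theorem}\label{soluble}
Let $A$ be a coprime group of automorphisms of a finite group $G$, and let $\al\in A$. Then $[G,\al]$ is soluble if and only if $\langle x,y\rangle$ is soluble for all $x,y\in J_{G,A}(\al)$ of coprime orders.
\end{theorem}

The proof in \cite{AGS} ends with separate analyses of $\PSL_2(q)$ and $\Sz(q)$, which rest on Zsigmondy's theorem and on the classification of the subgroups of these groups. We use neither. Both families are handled together by one short lemma on linear groups of odd order (Lemma \ref{linear}). The reduction to a simple factor and the descent to rank one follow \cite{AGS0,AGS}. The idea of excluding soluble subgroups by means of two primes and Hall's theorem is taken from \cite{DGHP}. Like the original, our proof depends on the classification of finite simple groups, through the description of their coprime automorphisms, and on Thompson's list of minimal simple groups.

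\begin{theorem}\label{nilpotent}
Let $A$ be a coprime group of automorphisms of a finite group $G$, and let $\al\in A$. The following are equivalent.
\begin{itemize}
\item[(i)] $[G,\al]$ is nilpotent;
\item[(ii)] $\langle x,y\rangle$ is nilpotent for all $x,y\in J_{G,A}(\al)$ of coprime orders;
\item[(iii)] $xy=yx$ for all $x,y\in J_{G,A}(\al)$ of coprime orders.
\end{itemize}
\end{theorem}

In \cite{AGS} this is obtained by first proving, with the classification, that $[G,\al]$ is soluble, and then studying a minimal counterexample. We simply count the elements of $I_G(\al)$. The argument involves no induction, no solubility criterion and no simple groups.

Two more conditions, modelled on a theorem of Baumslag and Wiegold \cite{BW}, are listed in \cite[Theorem 1.4(iv),(v)]{AGS} as equivalent to (i). They ask that $|xy|=|x||y|$, or that $\pi(xy)=\pi(x)\cup\pi(y)$, for all $x,y\in J_{G,A}(\al)$ of coprime orders, where $\pi(g)$ is the set of primes dividing the order $|g|$. A similar criterion for $I_G(\al)$ is stated in \cite[Theorem 1.2]{AGS}. We do not reprove these additional assertions, because they are false.

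\begin{proposition}\label{example}
There is a group $G$ of order $375$ with an automorphism $\al$ of order $4$ such that $[G,\al]$ is not nilpotent, although $|xy|=|x||y|$ for all $x,y\in I_G(\al)$ of coprime orders.
\end{proposition}

The criteria become correct when each set $I_P(\al)$ is replaced by the subgroup that it generates.

\begin{theorem}\label{orders}
Let $A$ be a coprime group of automorphisms of a finite group $G$, and let $\al\in A$. Then $[G,\al]$ is nilpotent if and only if $\pi(xy)=\pi(x)\cup\pi(y)$ whenever $x\in[Q,\al]$ and $y\in[P,\al]$ for $A$-invariant Sylow subgroups $P,Q$ of coprime orders. The same holds with the equation $|xy|=|x||y|$.
\end{theorem}

Theorems \ref{soluble} and \ref{nilpotent} are proved in Sections 2 and 3. Section 4 contains the example and the correction, and is not needed for those proofs.

\section{The criterion for solubility of $[G,\al]$}

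From now on groups are finite, simple groups are nonabelian, and actions need not be faithful. We first recall some textbook properties of coprime action \cite[Chapters 5 and 6]{Gor}. When $A$ is insoluble, (ii) relies on the odd order theorem.

\begin{lemma}\label{coprime}
Let $A$ act on $G$, where $(|A|,|G|)=1$.
\begin{itemize}
\item[(i)] We have $G=C_G(A)[G,A]$, and the product is direct if $G$ is abelian. Moreover $[G,A,A]=[G,A]$.
\item[(ii)] Each $A$-invariant $p$-subgroup, in particular the trivial one, lies in an $A$-invariant Sylow $p$-subgroup of $G$.
\end{itemize}
\end{lemma}

The next lemma is the main tool of this section.

\begin{lemma}\label{linear}
Let $q$ be a prime power and $k\in\{1,2\}$. Let $r$ and $s$ be odd primes dividing $q-1$ and $q^k+1$, respectively. Then $r\ne s$, and no soluble subgroup of $\SL_{2k}(q)$ has order divisible by $rs$.
\end{lemma}

\begin{proof}
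The order of $q$ modulo $s$ is $2k$. So $r\neq s$, and every element of order $s$ is irreducible on $V=\F_q^{2k}$. Suppose that a soluble subgroup has order divisible by $rs$, and let $H$ be a Hall $\{r,s\}$-subgroup of it. Then $H$ is irreducible, so $E=\operatorname{End}_{\F_qH}(V)$ is a field and $V$ is an absolutely irreducible $EH$-module. As $|H|$ is prime to $q$, the degree $\dim_EV$ divides the odd number $|H|$. It also divides $2k$, and hence equals $1$. Thus $H$ lies in the cyclic group $E^*$. Since $r$ divides $q-1$, an element of order $r$ in $H$ is a scalar $\lambda\in\F_q^*$. Its determinant is $\lambda^{2k}\neq1$, a contradiction.
\end{proof}

We apply this with $k=1$ to $\SL_2(q)$ and, by taking preimages, to $\PSL_2(q)$. With $k=2$ we apply it to $\Sz(q)\leq\SL_4(q)$ (see \cite{Suz}). Each of these groups has order $q^k(q^k+1)(q-1)$, up to a factor $2$.

Suppose that a group $B$ acts coprimely on a simple group $S$ and that $\beta\in B$ acts nontrivially. By the classification, $S$ is of Lie type and, for a suitable choice of root subgroups, $B$ induces field automorphisms \cite{GLS3}. This has a standard consequence:
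\begin{equation}\label{rankone}
\begin{minipage}{0.82\textwidth}\itshape
$S$ has a $B$-invariant subgroup $L\cong\SL_2(q)$, $\PSL_2(q)$ or $\Sz(q)$ on which $\beta$ induces a nontrivial field automorphism.
\end{minipage}
\end{equation}
Indeed, the root subgroups of a fundamental root and its negative generate a $B$-invariant group of type $A_1$, ${}^2B_2$, ${}^2A_2$ or ${}^2G_2$, on which $\beta$ induces a nontrivial field automorphism. In the first two cases this group is $L$. In type ${}^2A_2$ take the subgroup $\SL_2(q)$ generated by the centres of the two root subgroups. In type ${}^2G_2$ take the factor $\PSL_2(q)$ of the centralizer of the involution in the Cartan subgroup.

\begin{lemma}\label{simple}
For $S$, $B$ and $\beta$ as above, some two elements of $J_{S,B}(\beta)$ of coprime orders generate an insoluble subgroup.
\end{lemma}

\begin{proof}
Take $L$ as in \eqref{rankone}, and let $e>1$ be the order of $\beta$ on $L$. By coprimeness $e$ is odd. The group $C_L(\beta)$ is of the same type as $L$ over $\F_{q_0}$, where $q=q_0^e$. Hence $|L:C_L(\beta)|$ is divisible by
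\[
\frac{q_0^e-1}{q_0-1}\qquad\text{and}\qquad\frac{q_0^{ke}+1}{q_0^k+1},
\]
which are odd integers greater than $1$. Let $r$ be any prime divisor of the first and $s$ any prime divisor of the second. Then $\beta$ centralizes no Sylow $r$-subgroup and no Sylow $s$-subgroup of $L$. By Lemma \ref{coprime}(ii), the set $L\cap J_{S,B}(\beta)$ therefore contains a nontrivial $r$-element and a nontrivial $s$-element. They generate an insoluble subgroup by Lemma \ref{linear}.
\end{proof}

We also need the analogue without automorphisms. It is known, and in \cite{AGS} it is quoted from \cite[Theorem 1.2]{GT} or \cite{DGHP}. Lemma \ref{linear} lets us read it off from Thompson's list instead.

\begin{lemma}\label{trivial}
In every simple group $S$, some two elements of coprime prime power orders generate an insoluble subgroup.
\end{lemma}

\begin{proof}
Since $p$-elements of a section lift to $p$-elements, we may assume that $S$ is minimal simple. By \cite[Corollary 1]{Th}, it is one of $\PSL_2(2^f)$ with $f$ prime, $\PSL_2(3^f)$ or $\Sz(2^f)$ with $f$ an odd prime, $\PSL_2(p)$ with $p\geq5$ prime, and $\PSL_3(3)$. In the first three cases $q-1$ and $q^k+1$ have odd prime divisors, and Lemma \ref{linear} applies. The group $\PSL_2(p)$ is generated by any two of its Sylow $p$-subgroups, hence by an element $x$ of order $p$ and an involution not normalizing $\langle x\rangle$. The group $\PSL_3(3)$ has order $2^4\cdot3^3\cdot13$, and its Sylow $13$-normalizers have order $39$. By the theorems of Hall and Sylow it has no soluble subgroup of order divisible by $26$.
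\end{proof}

\begin{proof}[Proof of Theorem \ref{soluble}]
Necessity is clear. Assume that $[G,\al]$ is insoluble; we look for two elements of $J_{G,A}(\al)$ of coprime orders generating an insoluble subgroup. Let $R$ be the soluble radical of $G$. By Lemma \ref{coprime}(ii), each $A$-invariant Sylow subgroup of $G/R$ is the image of one of $G$. So a suitable pair in $G/R$ lifts to $G$, and we may assume that $R=1$.

Now the socle $T$ of $G$ is a direct product of simple groups and $C_G(T)=1$. If $\al$ centralized $T$, then so would $[G,\al]\ne 1$. Hence $\al$ fails to centralize some simple factor $S$ of $T$. Put $B=N_A(S)$. If $P$ is a $B$-invariant $p$-subgroup of $S$, then its distinct $A$-conjugates lie in distinct factors of $T$, so they generate an $A$-invariant $p$-subgroup. Therefore $I_P(\al)\subseteq J_{G,A}(\al)$, where $I_P(\al)=\{[u,\al]\mid u\in P\}$.

If $\al\in B$, Lemma \ref{simple} now provides the pair. Suppose that $\al\notin B$. There are elements $u,v$, lying in $B$-invariant Sylow subgroups of $S$ for different primes, such that $\langle u,v\rangle$ is insoluble. This follows from Lemma \ref{trivial} if $B$ centralizes $S$, and from Lemma \ref{simple} otherwise. The elements $[u,\al]$ and $[v,\al]$ of $J_{G,A}(\al)$ have coprime orders. They lie in $S\times S^\al$ and project to $u^{-1}$ and $v^{-1}$ in $S$, so they generate an insoluble subgroup.
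\end{proof}

\section{The criterion for nilpotency of $[G,\al]$}

In this section we use only Lemma \ref{coprime} and the equality $|I_H(\al)|=|H:C_H(\al)|$. The latter holds for every $\al$-invariant subgroup $H$, since $[g,\al]=[h,\al]$ exactly when $\al$ fixes $hg^{-1}$.

\begin{proof}[Proof of Theorem \ref{nilpotent}]
The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) are immediate. Assume (iii). Choose $A$-invariant Sylow subgroups $P_1,\dots,P_n$ of $G$, one for each prime dividing $|G|$, and put $H_i=[P_i,\al]$. By (iii) the subgroups $H_i$ centralize one another, so they generate the nilpotent group $H=H_1\times\dots\times H_n$. Since $P_i=C_{P_i}(\al)H_i$, we have
\[
|H:C_H(\al)|=\prod_{i}|H_i:C_{H_i}(\al)|=\prod_{i}|P_i:C_{P_i}(\al)|\geq|G:C_G(\al)|.
\]
The last step holds because $\prod_i|P_i|=|G|$, while the numbers $|C_{P_i}(\al)|$ are pairwise coprime divisors of $|C_G(\al)|$. Thus the subset $I_H(\al)$ of $I_G(\al)$ is all of $I_G(\al)$. Hence $[G,\al]\leq H$, and (i) follows.
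\end{proof}

Note that the hypothesis was needed for only one Sylow subgroup for each prime. Taking $A=\langle\al\rangle$ in Theorems \ref{soluble} and \ref{nilpotent} gives Theorem~\ref{main}.

\section{Conditions on orders of products}

We begin with the counterexample.

\begin{proof}[Proof of Proposition \ref{example}]
Let $V=\F_5^2$ be the space of row vectors, and let $P=V\times\F_5$ with the multiplication
\[
(v,a)(w,b)=(v+w,\ a+b+\det(v,w)).
\]
This is a group of order $125$ and exponent $5$, with $(v,a)^{-1}=(-v,-a)$. The group $\SL_2(5)$ acts on it by $(v,a)^g=(vg,a)$. Put
\[
\al=\begin{pmatrix}2&0\\0&3\end{pmatrix},\qquad t=\begin{pmatrix}2&1\\3&2\end{pmatrix}.
\]
Then $1+t+t^2=0$ and $t^\al=t^{-1}$. So $G=P\rtimes\langle t\rangle$ has order $375$, and $\al$ acts on $G$ as an automorphism of order $4$. From $[(v,a),\al]=((v_1,2v_2),-v_1v_2)$ we get
\[
I_P(\al)=\{(w,2w_1w_2)\mid w\in V\}.
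\]
For $x=t^{\pm1}$ and $y=(w,c)\in P$ we have
\[
(xy)^3=y^{x^2}y^xy=(0,\ 3c-\det(w,wx)),\qquad\det(w,wx)=\pm(w_1^2+2w_2^2).
\]
Suppose that $y\neq1$ and that $y$ or $y^{-1}$ lies in $I_P(\al)$. Then $w\neq0$ and $3c=\pm w_1w_2$. The forms $w_1^2\pm w_1w_2+2w_2^2$ have discriminant $3$, a nonsquare in $\F_5$, so they do not vanish at $w$. Therefore $|xy|=15$.

Now write an arbitrary element of $G$ as $xu$, with $x\in\langle t\rangle$ and $u\in P$. Then $[xu,\al]=u^{-1}xu^\al$, which is conjugate to $x[u^{-1},\al]^{-1}$. If $x\neq1$, this element has order $15$ unless $u^\al=u$. In the latter case $u=(0,a)$ is central in $G$ and $[xu,\al]=x$. So $I_G(\al)$ consists of $I_P(\al)$, the two elements $t^{\pm1}$, and elements of order $15$.

A pair of nontrivial elements of coprime orders in $I_G(\al)$ thus consists of $t^{\pm1}$ and an element of $I_P(\al)$. Their product, in either order, has order $15$, as required. On the other hand they do not commute, because $t$ fixes no nonzero vector of $V$. Hence $[G,\al]$ is not nilpotent.
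\end{proof}

Since $J_G(\al)\subseteq I_G(\al)$, this group satisfies all three order conditions from \cite{AGS} recalled in the introduction. In $G/Z(P)$ the products above have order $3$. So the conditions are not inherited by quotients, whereas the induction in \cite[Section 3]{AGS} assumes that they are.

To prove the corrected statement we first derive a condition that does pass to quotients. The use of the conjugates of $C_P(\al)$ below is adapted from \cite[Section 3]{AGS}.

\begin{proof}[Proof of Theorem \ref{orders}]
It is enough to show that the condition on $\pi(xy)$ forces $[G,\al]$ to be nilpotent. We claim that it implies the following.
\begin{equation}\label{local}
\begin{minipage}{0.82\textwidth}\itshape
If $P$ and $Q$ are $A$-invariant subgroups of coprime prime power orders and $Q$ normalizes $P$, then $[Q,\al]$ centralizes $P$.
\end{minipage}
\end{equation}
Put $D=[Q,\al]$. For $x\in D$ and $u\in P$ the product $x[x,u]=x^u$ has the same order as $x$. So the hypothesis and Lemma \ref{coprime}(ii) show that
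\begin{equation}\label{vanish}
[x,u]\in[P,\al]\quad\text{implies}\quad[x,u]=1.
\end{equation}
Let $g\in Q$ and $x=[g,\al]=(\al^g)^{-1}\al$. If $u\in C_P(\al)^g=C_P(\al^g)$, then $[x,u]=[u,\al]^{-1}$, and so both commutators are trivial by \eqref{vanish}. Hence $C_P(\al)^g=C_P(\al)$, and $x$ centralizes this subgroup. Thus $C_P(\al)\leq C_P(D)$. The subgroup $K=[P,D]$ satisfies $K=[K,D]$, so Lemma \ref{coprime}(i), applied to $K/K'$, gives $C_K(\al)\leq C_K(D)\leq K'\leq\Phi(K)$. Therefore $K=[K,\al]\leq[P,\al]$, and \eqref{vanish} yields $K=1$. This proves \eqref{local}.

Property \eqref{local} is inherited by $G/N$ for each $A$-invariant normal subgroup $N$. Indeed, given a $p$-subgroup $\bar P$ and a subgroup $\bar Q$ of $G/N$ as in \eqref{local}, let $P$ be an $A$-invariant Sylow $p$-subgroup of the preimage of $\bar P$. By the Frattini argument $N_G(P)$ maps onto $N_{G/N}(\bar P)$, so $\bar Q$ lifts to an $A$-invariant subgroup of $N_G(P)$ of prime power order prime to $p$. We now show by induction on $|G|$ that \eqref{local} makes $[G,\al]$ nilpotent.

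Suppose that $M=O_p(G)\neq1$ for some $p$, and let $F/M$ be the Fitting subgroup of $G/M$. By induction $[G,\al]\leq F$. The group $F$ has a normal Sylow $p$-subgroup $P$, and $C_F(P)$ is nilpotent because its intersection with $M$ is central in it. By \eqref{local}, the set $J_{G,A}(\al)$ lies in the nilpotent group $PC_F(P)$, and Theorem \ref{nilpotent} applies.

Otherwise the soluble radical of $G$ is trivial. Assume that $[G,\al]\neq1$, and take $S$ and $B$ as in the proof of Theorem \ref{soluble}. We choose $B$-invariant subgroups $P,Q\leq S$ of coprime prime power orders such that $Q$ normalizes but does not centralize $P$. If $B$ centralizes $S$, they exist by the normal $p$-complement theorem of Frobenius. If not, pick $\beta\in B$ acting nontrivially on $S$, with $\beta=\al$ if $\al\in B$, and let $L$ and $r$ be as in the proof of Lemma \ref{simple}. Let $P$ be a $B$-invariant Sylow subgroup of $L$ for the defining characteristic, and $Q$ a $B$-invariant Sylow $r$-subgroup of the Borel subgroup $N_L(P)$. Then $C_Q(P)=1$, and $[Q,\beta]\neq1$ since $Q$ is a Sylow subgroup of $L$.

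In each case some $[u,\al]$ with $u\in Q$ does not centralize $P$; for $\al\notin B$ note that $[u,\al]$ acts on $S$ as $u^{-1}$ does. So the subgroups $\langle P^A\rangle$ and $\langle Q^A\rangle$ violate \eqref{local}, a contradiction.
\end{proof}

\end{document}
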